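\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb,mathrsfs}

\newcommand{\Rc}{R_{\mathrm c}}
\newcommand{\Rp}{R_{\mathrm p}}
\newcommand{\rc}{r_{\mathrm c}}
\newcommand{\rp}{r_{\mathrm p}}
\newcommand{\Mc}{M_{\mathrm c}}
\newcommand{\Mp}{M_{\mathrm p}}
\newcommand{\mc}{m_{\mathrm c}}
\newcommand{\mpr}{m_{\mathrm p}}
\newcommand{\Cdet}{\mathscr C_{\mathrm{det}}}
\newcommand{\CI}{\mathscr C_{\mathrm{det}}^{(I)}}
\newcommand{\W}{\mathsf W}
\newcommand{\V}{\mathsf V}
\newcommand{\bfV}{\mathbf V}
\newcommand{\set}[1]{\mathcal{#1}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Semi-Robust Communications via One Separating Hyperplane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the Keresztfalvi--Lapidoth
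capacity theorem for a broadcast channel with degraded message sets in
which the receiver that needs only the common message faces an
arbitrarily varying channel. One separating hyperplane deals with the
state in both halves of the proof. It reduces the converse to a fixed
channel, and it gives the direct part a decoding metric and a finite
set of channels to guard against.
\end{abstract}

\begin{IEEEkeywords}
Arbitrarily varying channel, broadcast channel, degraded message set,
minimax, separating hyperplane.
\end{IEEEkeywords}

\section{Introduction}

A transmitter holds a common message and a private message. An
``ordinary receiver,'' reached through a known memoryless channel,
wants both. A ``robust receiver,'' reached through an arbitrarily
varying channel, wants only the common one. The capacity region was
found by K\"orner and Marton~\cite{KM} when the second channel is also
fixed, and by Keresztfalvi and Lapidoth~\cite{KL} in general.

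The proof in~\cite{KL}, the only one we know of, imports achievability
from Jahn's theorem on general arbitrarily varying broadcast
channels~\cite{Jahn}. For the converse it shows that three
descriptions of the region agree, and then builds from the given code,
letter by letter, a time-varying state sequence together with the
auxiliary chance variables.

Our proof needs neither Jahn's theorem, nor the alternative
descriptions, nor the construction of a state sequence. It rests on
the fact that only \emph{one} of the three rate constraints involves
the state. Auxiliaries that are tailored to individual states can
therefore be mixed, with weights read off a separating hyperplane,
into one auxiliary that suits all states. So the converse need only
consider a constant state. The same hyperplane places all the channels
in a half-space on which a single threshold decoder works. This
half-space cuts a polytope out of the set of all channels, so the
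direct part need only consider its finitely many vertices.

Closest to this approach is the work of Pereg and
Steinberg~\cite{PS17,PS20}. For broadcast channels in which both
outputs depend on a state that the encoder knows causally, they give
inner and outer bounds that differ in the order of a union and an
intersection. They show that the bounds meet if one state distribution
is worst for all the relevant inputs, and that in general there is a
gap. In the present model the exchange requires only convexity.

The other ingredients are classical: superposition
coding~\cite{Cover}, the converse auxiliary of~\cite{ElGamal} (also
used in~\cite{KL}), the variational formula for mutual
information~\cite{Blahut}, and Ahlswede's elimination of
randomness~\cite{Ahlswede}. For a single receiver, the use of a saddle
point and of one additive metric against a convex set of channels goes
back to~\cite{BBT}; see also~\cite{CN}. We prove what we need of
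these. Apart from the basic inequalities of probability and
information theory, we quote only the separating hyperplane theorem
and Hoeffding's inequality.

\section{The Main Result}

The alphabets $\set X,\set Y,\set Z$ are finite, and the state set
$\set S$ is arbitrary. Given the input and state sequences, the
channel acts independently on each letter. Input $x$ and state $s$
produce outputs $(Y,Z)$ with marginals $\W(\cdot|x)$ and
$\V_s(\cdot|x)$. Logarithms are to base two.

A deterministic code of blocklength $n$ and rates $\Rc,\Rp\ge0$ maps
independent uniform messages $\Mc$ and $\Mp$, which take
$\lceil2^{n\Rc}\rceil$ and $\lceil2^{n\Rp}\rceil$ values, to an input
$X^n$. One decoder guesses $(\Mc,\Mp)$ from $Y^n$, and the other
guesses $\Mc$ from $Z^n$. A rate pair is \emph{achievable} if there
are such codes whose message-averaged error probability tends to zero
with $n$, uniformly over the state sequences in $\set S^n$. We write
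$\Cdet$ for the closure of the set of achievable pairs.

\medskip
\noindent\textbf{Assumption} (as in~\cite{KL}): The set
$\{\V_s\}_{s\in\set S}$ is compact and convex.\footnote{Nothing is
lost. The robust receiver's error probability is continuous and is
affine in the channel used at each time, so passing to the closed
convex hull does not change its supremum.}
\medskip

Below, a PMF $p$ is always the law of a pair $(U,X)$, where $U$ has a
finite alphabet whose letters all have positive probability. Mutual
informations are computed under $p(u,x)\W(y|x)$ or $p(u,x)\V_s(z|x)$,
and a subscript indicates the state. Let $\CI$ be the closure of the
set of nonnegative pairs for which some $p$ gives
\begin{equation}\label{eq:region}
  \Rc\le\min_{s\in\set S}I_s(U;Z),\qquad
  \Rp\le I(X;Y|U),\qquad
  \Rc+\Rp\le I(X;Y).
\end{equation}

\begin{theorem}[Keresztfalvi and Lapidoth]\label{thm:main}
The inclusion $\Cdet\subseteq\CI$ always holds. If some pair of
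positive rates is achievable, and in particular if $\Cdet$ has a
nonempty interior, then $\Cdet=\CI$.
\end{theorem}

\begin{remark}
In~\cite{KL} the hypothesis is printed as $\Cdet\ne\emptyset$. It has
to be read as referring to the interior, as in Remark~1 there. The
pair $(0,0)$ is always achievable, and Section~\ref{sec:example} shows
that the literal statement can fail.
\end{remark}

\section{Proof of the Main Result}

Say that $p$ \emph{serves} a pair of real numbers $(\Rc,\Rp)$
\emph{in state $s$} if
\begin{equation}\label{eq:serve}
  \Rc<I_s(U;Z),\qquad \Rp<I(X;Y|U),\qquad \Rc+\Rp<I(X;Y).
\end{equation}
To \emph{mix} PMFs $p_j$ with weights $\lambda_j$ is to form
$p\bigl((j,u),x\bigr)=\lambda_jp_j(u,x)$, omitting zero weights. The
label $J$ is then part of $U$, so
\[
  I_s(U;Z)\ge I_s(U;Z|J),\quad I(X;Y|U)=I(X;Y|U,J),\quad
  I(X;Y)\ge I(X;Y|J).
\]
Thus each mutual information in~\eqref{eq:serve} is, under the
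mixture, at least the weighted average of its values under the $p_j$.

The key step concerns linear lower bounds on $I_s(U;Z)$. Given $p$ and
a strictly positive conditional PMF $q(u|z)$, define for every channel
$\V$ from $\set X$ to $\set Z$
\[
  L_{p,q}(\V)=\sum_{u,x,z}p(u,x)\,\V(z|x)\log\frac{q(u|z)}{p(u)}.
\]
With $P$ denoting the law of $(U,Z)$ in state $s$,
\begin{equation}\label{eq:var}
  I_s(U;Z)-L_{p,q}(\V_s)=D(P_{U|Z}\,\|\,q\,|\,P_Z)\ge0.
\end{equation}
For a given $s$ this gap can be made arbitrarily small by taking $q$
close to $P_{U|Z}$.

\begin{proposition}\label{prop:sep}
Suppose that in every state some PMF serves $(\Rc,\Rp)$. Then a single
PMF $p$ serves it in all states. Moreover, $p$ and $q$ can be chosen
so that
\begin{equation}\label{eq:half}
  L_{p,q}(\V_s)>\Rc,\qquad s\in\set S.
\end{equation}
\end{proposition}

\begin{IEEEproof}
For each $s$ take a PMF $p_s$ that serves the pair in state $s$, and a
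$q_s$ with $L_{p_s,q_s}(\V_s)>\Rc$. The open sets
$\{\V:L_{p_s,q_s}(\V)>\Rc\}$ cover $\{\V_s\}_{s\in\set S}$, so
finitely many do. Let these come from $(p_1,q_1),\dots,(p_k,q_k)$.
Then the compact convex set
\[
  \Bigl\{\bigl(L_{p_j,q_j}(\V_s)-\Rc\bigr)_{j=1}^k:\ s\in\set S\Bigr\}
  \subset\mathbb R^k
\]
is disjoint from the closed convex set $(-\infty,0]^k$, and some
hyperplane separates the two strictly. A linear form that is bounded
above on $(-\infty,0]^k$ has nonnegative coefficients, and its maximum
there is zero. After normalizing, we thus have weights $\lambda_j\ge0$
of sum one with
\[
  \sum_j\lambda_jL_{p_j,q_j}(\V_s)>\Rc,\qquad s\in\set S.
\]
Let $p$ be the mixture of the $p_j$ with these weights, and let
$q\bigl((j,u)|z\bigr)=\lambda_jq_j(u|z)$. The weights cancel inside
the logarithm, so $L_{p,q}=\sum_j\lambda_jL_{p_j,q_j}$. This
proves~\eqref{eq:half} and, by~\eqref{eq:var}, the first inequality
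in~\eqref{eq:serve}. The other two do not involve the state. They hold
for every $p_j$, and hence for $p$.
\end{IEEEproof}

The next proposition is about a fixed channel. It is the weak converse
to the K\"orner--Marton theorem, and we include a proof.

\begin{proposition}\label{prop:fixed}
Let $(\Rc,\Rp)$ be achievable, $s\in\set S$, and $\epsilon>0$. Then
some PMF serves $(\Rc-\epsilon,\Rp-\epsilon)$ in state $s$.
\end{proposition}

\begin{IEEEproof}
Use the blocklength-$n$ code with the state held at $s$. Put
$U_i=(\Mc,Z^{i-1},Y_{i+1}^n)$. Draw $T$ uniformly from $\{1,\dots,n\}$,
independently of all else, and set $U=(T,U_T)$ and
$(X,Y,Z)=(X_T,Y_T,Z_T)$. Given $(U,X)$, the outputs $Y$ and $Z$ have
laws $\W(\cdot|X)$ and $\V_s(\cdot|X)$.

The tuples $(U_i,Z_i)$ and $(U_{i+1},Y_{i+1})$ list the same
variables, so the following sum telescopes (this is Csisz\'ar's sum
identity~\cite{CK}):
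\begin{equation}\label{eq:tele}
  n\bigl[H(Y|U)-H(Z|U)\bigr]
  =\sum_{i=1}^n\bigl[H(U_i,Y_i)-H(U_i,Z_i)\bigr]
  =H(Y^n|\Mc)-H(Z^n|\Mc).
\end{equation}
Also $nH(Y|X)=H(Y^n|X^n)$ and, since conditioning reduces entropy,
$nH(Y)\ge H(Y^n)$, $nH(Z)\ge H(Z^n)$, and $nH(Z|U)\le H(Z^n|\Mc)$.
Hence $a=I_s(U;Z)$, $b=I(X;Y|U)$, and $c=I(X;Y)$ satisfy
\begin{align*}
  na&\ge I(\Mc;Z^n)>n(\Rc-\epsilon),\\
  n(a+b)&\ge I(\Mc;Z^n)+I(X^n;Y^n|\Mc)>n(\Rc+\Rp-\epsilon),\\
  nc&\ge I(X^n;Y^n)>n(\Rc+\Rp-\epsilon).
\end{align*}
The middle line uses~\eqref{eq:tele}, and the strict inequalities hold
for large $n$ by Fano's inequality.

Choose $\theta\in[0,1]$ with $\theta a=\min\{a,\Rc\}$, and replace $U$
by an erasure symbol with probability $1-\theta$, independently of all
else. The three mutual informations become $\theta a>\Rc-\epsilon$,
\[
  \theta b+(1-\theta)c=\theta(a+b)+(1-\theta)c-\theta a
  >(\Rc+\Rp-\epsilon)-\Rc=\Rp-\epsilon,
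\]
and $c>\Rc+\Rp-\epsilon$.
\end{IEEEproof}

\medskip
\begin{IEEEproof}[Proof of the converse part of Theorem~\ref{thm:main}]
Let $(\Rc,\Rp)$ be achievable. By Propositions~\ref{prop:fixed}
and~\ref{prop:sep}, one PMF serves $(\Rc-\epsilon,\Rp-\epsilon)$ in
all states. Under it, the nonnegative pair
$\bigl((\Rc-2\epsilon)^+,(\Rp-2\epsilon)^+\bigr)$
satisfies~\eqref{eq:region}. Now let $\epsilon\downarrow0$ and recall
that $\CI$ is closed.
\end{IEEEproof}

\begin{remark}
Let $\mathscr K_s$ be the K\"orner--Marton region of $(\W,\V_s)$, that
is, $\CI$ for the state set $\{s\}$. Every pair in $\mathscr K_s$
satisfies the conclusion of Proposition~\ref{prop:fixed}, so the same
argument gives $\CI=\bigcap_s\mathscr K_s$. A pair outside $\CI$ is
therefore ruled out by one constant state that does not depend on the
code. Convexity matters here: against a constant state with just two
possible values, rates outside~\eqref{eq:region} can be
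achievable~\cite{NE}.
\end{remark}

\medskip
\begin{IEEEproof}[Proof of the direct part of Theorem~\ref{thm:main}]
Let $r=(\rc,\rp)$ be an achievable pair of positive rates, and let the
nonnegative pair $R^0$ satisfy~\eqref{eq:region}. Since $\Cdet$ is
closed, it suffices to achieve the positive pair
$(\Rc,\Rp)=(1-t)R^0+t\,r/2$ for each $0<t<1$. In every state some PMF
serves $r/2$ (Proposition~\ref{prop:fixed}), so by mixing some PMF
serves $(\Rc,\Rp)$. Take $p$ and $q$ from Proposition~\ref{prop:sep}.
By compactness there is a $\delta>0$ such that
$I(X;Y|U)\ge\Rp+2\delta$, $I(X;Y)\ge\Rc+\Rp+2\delta$, and every $\V_s$
lies in
\[
  \set P=\bigl\{\text{channels }\V:\ L_{p,q}(\V)\ge\Rc+2\delta\bigr\}.
\]
This set is a polytope. Let $v$ be the number of its vertices.

\emph{The code.} Split a large blocklength $N$ into
$\ell=\lceil\sqrt N\rceil$ and $n=N-\ell$. In the first $\ell$ letters
use the rate-$r$ code to send $(\mc\bmod K,\ \mpr\bmod K')$, where
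$K=\lceil2^{\ell\rc}\rceil$ and $K'=\lceil2^{\ell\rp}\rceil$. For
large $N$ the two residues take each value with probability at most
$2/K$ and $2/K'$. So this prefix errs with at most four times the
error probability of the rate-$r$ code, which vanishes uniformly in
the states. By the union bound we may thus analyze the remaining $n$
letters as if both receivers were told the \emph{class} $\mc\bmod K$.

For these letters draw independent words $\mathbf u(\mc)\sim p_U^n$
and, given them, independent words
$\mathbf x(\mc,\mpr)\sim p_{X|U}^n(\cdot|\mathbf u(\mc))$. Send
$\mathbf x(\mc,\mpr)$. For a candidate with words $\mathbf u,\mathbf x$
put (with $0/0=0$)
\[
  \Lambda_1=\prod_{i=1}^n\frac{q(u_i|z_i)}{p(u_i)},\qquad
  \Lambda_2=\prod_{i=1}^n\frac{\W(y_i|x_i)}{p(y_i|u_i)},\qquad
  \Lambda_3=\prod_{i=1}^n\frac{\W(y_i|x_i)}{p(y_i)},
\]
where the denominators are computed from $p(u,x)\W(y|x)$. The
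candidate passes Test~$j$ if $\Lambda_j>2^{n(\rho_j+\delta)}$, where
$(\rho_1,\rho_2,\rho_3)=(\Rc,\Rp,\Rc+\Rp)$. Within the announced
class, the robust receiver looks for a unique $\mc$ that passes
Test~1, and the ordinary receiver for a unique $(\mc,\mpr)$ that
passes Tests~2 and~3.

\emph{The average codebook.} Let $e(\bfV)$ be the sum of the two
receivers' error probabilities, given the codebook, when the channels
to $Z$ are $\bfV=(\V^{(1)},\dots,\V^{(n)})\in\set P^n$. Fix $\bfV$ and
average over the codebook. For the transmitted message, $\log\Lambda_j$
is a sum of $n$ independent terms, each of mean at least
$\rho_j+2\delta$ and each bounded in absolute value by a constant that
depends only on $p,q,\W$. By Chebyshev's inequality it fails Test~$j$
with probability $O(1/n)$.

A wrong candidate is of one of three kinds:
\begin{enumerate}
\item another $\mc$ at the robust receiver, whose $\mathbf u$ is
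  independent of $Z^n$;
\item the true $\mc$ and another $\mpr$ at the ordinary receiver,
  whose $\mathbf x$ is independent of $Y^n$ given $\mathbf u$;
\item a pair with another $\mc$ at the ordinary receiver, whose
  $\mathbf x$ is independent of $Y^n$.
\end{enumerate}
For a candidate of kind $j$, averaging over the independent word gives
$\mathbb E\Lambda_j\le1$. By Markov's inequality it passes Test~$j$
with probability at most $2^{-n(\rho_j+\delta)}$. There are at most
$2^{n(\rho_j+o(1))}$ such candidates. Hence $\mathbb E\,e(\bfV)\to0$,
uniformly over $\set P^n$.

\emph{One codebook.} Write $e(\bfV)$ as the sum of the contributions
of the $K$ classes. Each lies in $[0,4/K]$ and depends only on the
words of its own class, so they are independent. Hoeffding's
inequality~\cite{Hoeffding} says that a sum of $K$ independent
variables in $[0,\beta]$ exceeds its mean by $\tau$ or more with
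probability at most $\exp\bigl(-2\tau^2/(K\beta^2)\bigr)$. The
probability that $e(\bfV)\ge\mathbb E\,e(\bfV)+1/n$ for some sequence
$\bfV$ of vertices of $\set P$ is thus at most
\[
  v^n\exp\bigl(-K/(8n^2)\bigr).
\]
This tends to zero because $K\ge2^{\rc\sqrt n}$. So there are
codebooks for which $e(\bfV)\to0$ uniformly over the vertex sequences.
Finally, $e(\bfV)$ is affine in each $\V^{(i)}$, so its maximum over
$\set P^n$ is attained at a vertex sequence. These codebooks are
therefore reliable uniformly over all state sequences.
\end{IEEEproof}

\section{Example}\label{sec:example}

The adder channel of~\cite{BBT} shows why Theorem~\ref{thm:main} needs
its hypothesis. Let $Y=X\in\{0,1\}$, and let $Z$ be the integer sum of
$X$ and an independent Bernoulli($s$) variable, where $s\in[0,1]$. If
$U=X$ is uniform, then $I(X;Y)=1$ and
$I_s(U;Z)=1-H_{\mathrm b}(s)/2\ge1/2$, where $H_{\mathrm b}$ is the
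binary entropy. Thus $(1/2,0)\in\CI$.

Now take any code with at least two common messages, and use as the
state sequence the codeword of an independent uniform message pair
$(\Mc',\Mp')$. Then $Z^n$ is the sum of the two codewords. By
symmetry, the robust receiver's guess $\hat M$ satisfies
\[
  2\Pr[\hat M=\Mc]=\Pr[\hat M=\Mc]+\Pr[\hat M=\Mc']
  \le1+\Pr[\Mc=\Mc']\le3/2.
\]
Some state sequence therefore causes an error probability of at least
$1/4$. Hence $\Cdet=\{0\}\times[0,1]$, which is nonempty but is not
$\CI$.

\end{document}
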